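# Threshold, speed and width of the waves induced by high-order couplings in geometric networks of neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of geometric networks of Morris-Lecar neurons suggest that coupling topologically distant nodes makes travelling waves easier to excite, faster and wider. We prove quantitative versions of these three observations for an evoked wave in the weakly noisy network with large mean degree $k$. Second neighbours lower the propagation threshold by a factor of order $\ln^2k$, and they raise the strong-coupling speed by an explicit factor proportional to $\ln^3k$. The local synchronization of the first spikes converges to an explicit profile, while the global one vanishes. When all topological distances $d$ are coupled with weight $d^{-\alpha}$, we find four regimes. The speed is linear in the coupling for $\alpha>3$, gains a logarithm at $\alpha=3$, and grows with exponent $1/(\alpha-2)$ for $2<\alpha<3$. For $\alpha\le2$ the wave is replaced by a global discharge.

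## I. Introduction

Networks of nonlinear units are a common language for collective behaviour, and synchronization is its best understood form [1]. In neural tissue synchrony must remain partial, since its excess is associated with epilepsy [2]. Travelling waves meet this requirement: nearby neurons fire together and distant ones do not. They arise naturally when the connectivity is constrained by space [3].

Neurons can also interact without sharing a synapse, for instance through astrocytes. The path operators of Estrada and coworkers describe such indirect influence by coupling nodes at topological distance $d$ with a weight that decreases with $d$. These couplings improve synchronizability [4] and can produce superdiffusion on lattices [5]. Tlaie, Leyva and Sendiña-Nadal [6] introduced them in a geometric network of Morris-Lecar neurons. In simulations of 150 neurons, second neighbours produced waves at weaker coupling and with wider fronts, from which a faster propagation was inferred. The size of these gains, and the point at which further orders destroy the wave, were left undetermined.

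The analytical theory of synaptic waves deals mainly with deterministic one-dimensional continua. Ermentrout [7] found, by asymptotic and numerical methods, that the speed is a power of the coupling, with an exponent set by the rise of the synapse. Bressloff [8] analysed the linear stability of integrate-and-fire pulses, and exact speed equations are available for exponential kernels, including modulated ones [9]. Planar conductance-based networks have recently been explored numerically [10]. On random geometric graphs, Calder and Ettehad [11] proved a continuum limit for the graph $p$-eikonal equation. Its case $p=1$ is the firing rule of perfect integrators with non-decaying synapses, and their proof uses a comparison principle. Real neurons leak and their synapses decay, so an earlier input can be a less effective one, and that principle is not available.

In this work we determine the speed and the front profile of the network of Ref. [6], together with the order of its threshold. To our knowledge, no such theorem was known for a noisy conductance-based network on a random spatial graph, even with first-neighbour coupling. Two ingredients are needed. The first is that topological shells become Euclidean annuli whose width grows as $\ln k$. The second is a minimization argument that replaces the comparison principle.

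## II. Model

We place $N$ neurons at independent uniform positions $\mathbf x_i$ in a square of side $L$. A pair at Euclidean distance $r_{ij}$ is linked with probability $p_0e^{-r_{ij}/l_c}$, independently of other pairs, where $0<p_0\le1$. The mean degree in the bulk is $k=2\pi p_0l_c^2N/L^2$. We write $K$ for the largest degree and $d_{ij}$ for the topological distance.

Each node is a Morris-Lecar neuron [12]:

$$
\begin{aligned}
C\dot V_i&=F(V_i,W_i)+C\gamma_i(t)\,(V_0-V_i)+Q\xi_i,\\
\dot W_i&=\phi\,\tau_W(V_i)\,[W_\infty(V_i)-W_i],\\
F&=I_0-g_{\rm Ca}M_\infty(V)(V-V_{\rm Ca})-g_{\rm K}W(V-V_{\rm K})-g_{\rm l}(V-V_{\rm l}).
\end{aligned}\tag{1}
$$

The $\xi_i$ are independent white noises, and

$$
M_\infty=\tfrac12\Big[1+\tanh\tfrac{V-V_1}{V_2}\Big],\quad
W_\infty=\tfrac12\Big[1+\tanh\tfrac{V-V_3}{V_4}\Big],\quad
\tau_W=\cosh\tfrac{V-V_3}{2V_4}.
$$

Times are in ms and voltages in mV. As in Ref. [6], $C=20$, $I_0=50$, $\phi=1/15$, $(g_{\rm Ca},g_{\rm K},g_{\rm l})=(4,8,2)$, $(V_{\rm Ca},V_{\rm K},V_{\rm l})=(120,-80,-60)$ and $(V_1,\dots,V_4)=(-1.2,18,2,17.4)$.

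These values give a linearly stable rest state with $-26<V_r<-25$. Indeed, $F(V,W_\infty(V))$ changes sign on this interval. Throughout it, $\partial_VF<1.5$, $\phi\tau_W>0.087$ and $g_{\rm K}(V-V_{\rm K})W_\infty'>1.8$, so the Jacobian has negative trace and positive determinant.

The synaptic input includes all orders up to $D\in\{1,2,\dots,\infty\}$, with suppression exponent $\alpha\ge0$:

$$
\gamma_i(t)=\sum_ju_{ij}\,y_j(t),\qquad u_{ij}=\frac{\sigma}{CK}\,d_{ij}^{-\alpha}\quad(1\le d_{ij}\le D),\tag{2}
$$

and $u_{ij}=0$ otherwise. Here $y_j=e^{-2(t-t_j)}$, with $t_j$ the latest spike of neuron $j$, and $y_j=0$ before its first spike.

The first spike occurs at the time $T_j$ when $V_j$ reaches a level $V_{\rm th}$. We assume $V_r<V_{\rm th}<V_0$. Later spikes may be defined in any way, since we only use $e^{-2(t-T_j)}\le y_j\le1$ for $t\ge T_j$.

The network starts at rest. At $t=0$ we make the neurons in a strip of width $l_c\ln k$ along the left edge fire, and $z_i$ denotes the distance from neuron $i$ to this strip. The network is observed up to a time $t_*$. We let $k\to\infty$, with $p_0$, $D$, $\alpha$ and the neuron parameters fixed, under the conditions

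$$
\ln k\ll L/l_c\le t_*,\qquad \ln[(1+\sigma)t_*]=o(\ln k),\qquad Q^2\ln[(1+\sigma)t_*]\to0.\tag{3}
$$

One example is fixed $\sigma$, $L/l_c=t_*=\ln^4k$ and $Q^2\ln\ln k\to0$. "With high probability" (w.h.p.) means with probability tending to one, over both the graph and the noise.

## III. Synchronization measures

Following Refs. [3,6], we divide time into bins of fixed length $\tau$ and count coincident spikes. We apply this count to the first spike of each neuron, which marks the passage of the wave. After averaging over the origin of the bins, the coherence of a pair is

$$
s_{ij}=\big(1-|T_i-T_j|/\tau\big)_+,\tag{4}
$$

where $x_+=\max(x,0)$, and $s_{ij}=0$ if either neuron stays silent. The global synchronization $S$ is the mean of $s_{ij}$ over all pairs. The local synchronization $S_\rho$ is its mean over the pairs with $r_{ij}<\rho$. A wave is signalled by a large value of $S_\rho-S$.

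## IV. Results

With first neighbours only, the interaction range is $l_c$. High orders introduce a longer scale. Two neurons at distance $r$ have roughly $ke^{-r/l_c}$ common neighbours, so almost all pairs closer than $l_c\ln k$ are within two steps of each other. Each further step extends this range by the same amount (Lemma 2 in Appendix B). We therefore define a range $R$ and a kernel $J$ by

$$
\begin{aligned}
D=1:&\quad R=l_c,&&J(r)=p_0e^{-r},\\
D\ge2:&\quad R=l_c\ln k,&&J(r)=(1+\lceil r\rceil)^{-\alpha}\ \text{ if } r\le D-1,\ \text{ and } 0\text{ otherwise}.
\end{aligned}
$$

We also set

$$
\Gamma=\frac{\sigma}{2\pi p_0C}\frac{R^2}{l_c^2},\qquad
m=2\int_0^\infty r^2J(r)\,dr,\qquad
\Lambda=\ln\frac{V_0-V_r}{V_0-V_{\rm th}}.\tag{5}
$$

For $D=\infty$ and $\alpha=3$ the integral diverges, and we put $m=2\ln\Gamma$ instead.

**Theorem 1 (speed).** *Let $D<\infty$, or $D=\infty$ and $\alpha\ge3$, and define*

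$$
c=\Gamma Rm/\Lambda .\tag{6}
$$

*For each $0<\epsilon\le1/2$ there is $\Gamma_0$ such that, if $\Gamma\ge\Gamma_0$, the following holds w.h.p. for all $i,j$ outside a set of $o(N)$ neurons:*

$$
(1-\epsilon)\frac{z_i}{c}\le T_i\le(1+\epsilon)\frac{z_i}{c}+2\epsilon,\qquad
|T_i-T_j|\le(1+\epsilon)\frac{r_{ij}}{c}+\epsilon .\tag{7}
$$

The proof is in Appendix C. The formula expresses a balance: a resting neuron fires when a fast input has delivered $\int\gamma\,dt=\Lambda$, and a planar front of speed $c$ delivers $\Gamma Rm/c$ before it arrives.

For first neighbours, $m=4p_0$ and the speed is

$$
c_1=\frac{2\sigma l_c}{\pi C\Lambda},
$$

a power law of the kind predicted in Ref. [7]. For $D\ge2$ and a convergent sum $Z$, we obtain

$$
c_D=\frac{Z\,\sigma l_c\ln^3k}{3\pi p_0C\Lambda},\qquad
Z=\sum_{d=2}^{D}\frac{3d^2-9d+7}{d^{\alpha}},\qquad
\frac{c_D}{c_1}=\frac{Z\ln^3k}{6p_0}.\tag{8}
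$$

In particular $Z=2^{-\alpha}$ for second neighbours. The law for $c_1$ needs large $\sigma$. The law for $c_D$ holds at **every fixed $\sigma>0$**, because $\Gamma\propto\sigma\ln^2k$ then diverges.

We next consider the onset of propagation. To leading order, the total conductance available to a neuron in the bulk is $\sigma\mathcal W$, where

$$
\mathcal W=1\quad(D=1),\qquad
\mathcal W=\frac{\ln^2k}{2p_0}\sum_{d=2}^{D}\frac{2d-3}{d^\alpha}\quad(D\ge2).\tag{9}
$$

**Theorem 2 (threshold).** *Let $D<\infty$ or $\alpha>2$. There are constants $0<\theta_-<\theta_+$, independent of $k$ and $L$, with the following properties.*

*(a) If $\sigma\mathcal W\le\theta_-$, then w.h.p. only $o(N)$ neurons fire before $t_*$.*

*(b) If $\sigma\mathcal W\ge\theta_+$, then w.h.p. all but $o(N)$ neurons fire before $t_*$.*

The threshold is thus of order one for $D=1$ and of order $1/\ln^2k$ for $D\ge2$. At any fixed $0<\sigma\le\theta_-$, the first-neighbour network stays silent, while second neighbours carry a wave however large $\alpha$ is. The gain in speed is not only a matter of extra input. At equal and large $\sigma\mathcal W$, Eqs. (8) and (9) give $c_2/c_1=(\ln k)/3$.

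The remaining case is that of unlimited order with weak suppression.

**Theorem 3 (all orders).** *Let $D=\infty$.*

*(a) Suppose $\alpha\le2$ and $\ln(L/R)=o(\Gamma)$, as happens for every fixed $\sigma>0$. Then w.h.p. all but $o(N)$ neurons fire within a time $O(\ln(L/R)/\Gamma)=o(1)$. Consequently $S\to1$.*

*(b) Suppose $2<\alpha<3$, and put $c_*=R\,\Gamma^{1/(\alpha-2)}$. There are constants $A$ and $\Gamma_0$ such that, if $\Gamma\ge\Gamma_0$, then w.h.p. all but $o(N)$ neurons satisfy*

$$
\frac{z_i}{Ac_*}\le T_i\le\frac{Az_i}{c_*}+1 .\tag{10}
$$

The proof is in Appendix D. Theorems 1 and 3 together cover every $\alpha$:

| $D=\infty$ | Behaviour at large $\Gamma$ |
|---|---|
| $\alpha>3$ | wave with $c/R\simeq 2Z\Gamma/(3\Lambda)$ |
| $\alpha=3$ | wave with $c/R\simeq 2\Gamma\ln\Gamma/\Lambda$ |
| $2<\alpha<3$ | wave with $c/R$ of order $\Gamma^{1/(\alpha-2)}$ |
| $\alpha\le2$ | global discharge |

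For $2<\alpha<3$, the exponent of the speed is set by the connectivity rather than by the synapse alone. The transition at $\alpha=2$ is analogous to the onset of instantaneous growth in long-range first-passage percolation [13].

Finally, we describe the front through the measures of Sec. III.

**Theorem 4 (width).** *In the setting of Theorem 1, let $\Gamma\to\infty$ and $L/(c\tau)\to\infty$. Take $\rho=\omega c\tau$ with $\omega>0$ fixed. Then, in probability,*

$$
S\to0,\qquad S_\rho\to\frac1\pi\int_{|\mathbf v|\le1}\big(1-\omega|v_1|\big)_+\,d^2\mathbf v .\tag{11}
$$

*For $\omega\le1$ the last limit equals $1-4\omega/(3\pi)$.*

The proof is in Appendix E. The profile depends on $\sigma$, $D$ and $\alpha$ only through the length $c\tau$, which is therefore the width of the front. High orders widen the front by the factor $c_D/c_1$ of Eq. (8), and the global synchronization still vanishes.

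## V. Conclusions

We have shown that the benefits of high-order coupling reported in Ref. [6] grow without bound with the mean degree. The threshold falls as $1/\ln^2k$, and the speed and width grow as $\ln^3k$ with explicit coefficients. Every finite order preserves the wave. With unlimited order, the wave gives way to global synchrony exactly when $\alpha\le2$.

These results are asymptotic under conditions (3), and they give no error bar for a network of 150 neurons. They concern the first spikes of an evoked wave at weak noise, and do not describe the later activity or waves initiated by noise. The threshold, and the speed for $2<\alpha<3$, are determined only up to constant factors. Finding those constants is the natural next problem.

## Appendix A: Response of one neuron

In the appendices, $b$ and $B$ are positive constants that may change from line to line. They never depend on $k$, $L$ or $\sigma$.

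We call a noise path *$\delta$-small* if $(Q/C)\int\xi\,dt$ changes by at most $\delta$ on every interval of length at most one. For $t<0$ each neuron is at rest and receives neither input nor noise.

**Lemma 1.** *Given $0<\epsilon_1\le1/2$, the following holds for all sufficiently small $\delta,\eta>0$. Consider a neuron with $\delta$-small noise and any locally bounded input $\gamma\ge0$, and let $T$ be its first spike time. For $t_0\le t\le t_0+\eta$, put $q=\int_{t_0}^t\gamma$.*

*(i) If $\gamma\le\delta$ before $t_0$ and $q\le(1-\epsilon_1)\Lambda$, then $T>t$.*

*(ii) If $\gamma\le\delta$ before $t_0$ and $q\ge(1+\epsilon_1)\Lambda$, then $T\le t$.*

*(iii) If $q\ge\Lambda_1:=\ln\frac{2(V_0-V_{\rm K}+1)}{V_0-V_{\rm th}}$, then $T\le t$, whatever the earlier input.*

*Proof.* For $V\le V_{\rm K}$ the drift of $V$ is at least $I_0/C\ge\delta$. The noise lowers $V$ by at most $\delta(1+\Delta)$ in a time $\Delta$, so $V\ge V_{\rm K}-\delta$ up to the first spike. Since $0\le W\le1$, the function $F$ is bounded until then.

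Variation of constants gives, for $t\le T$,

$$
V_0-V(t)=e^{-q}\,[V_0-V(t_0)]+O(\eta+\delta),\tag{A1}
$$

uniformly in $\gamma$. The noise term here is at most $2\delta$, by integration by parts, because the integrating factor is monotone and at most one. Statement (iii) follows.

Now suppose $\gamma\le\delta$ before $t_0$, and let $Y$ be the deviation of $(V,W)$ from rest. The linearized flow decays exponentially. Integrating by parts on unit intervals shows that the noise contributes at most $B\delta$ to Duhamel's formula. Thus, while $|Y|\le1$ and up to time $t_0$,

$$
|Y(t)|\le B\Big(\delta+\sup_{t'\le t}|Y(t')|^2\Big).
$$

Since $Y(0)=0$, continuity gives $|Y|\le2B\delta$ up to $t_0$ when $\delta$ is small. Hence $T>t_0$ and $V(t_0)=V_r+O(\delta)$. Statements (i) and (ii) now follow from (A1), because $V_0-V_{\rm th}=e^{-\Lambda}(V_0-V_r)$. ∎

## Appendix B: Geometry of the network

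Graph and Euclidean distances have been compared for hard [14] and soft [15] geometric graphs. The next lemma identifies their ratio at large degree by a standard path count; see Ref. [16] for such counts. Fix $0<\zeta\le1/20$, and note that $N=k^{1+o(1)}$ by (3).

**Lemma 2.** *Let $R=l_c\ln k$. W.h.p. every pair satisfies*

$$
d_{ij}\le1+\lceil(1+\zeta)r_{ij}/R\rceil .
$$

*Call a pair a* shortcut *if $d_{ij}<1+(1-\zeta)r_{ij}/R-\zeta$. For large $k$, a given pair is a shortcut with probability at most $2k^{-\zeta}$.*

*Proof.* Tile the square by squares with side between $l_c/2$ and $l_c$. W.h.p. each tile holds at least $bk$ neurons. Put $R'=(1-\zeta/4)R$. At distance at most $R'+2l_c$, the link probability is at least $bk^{-1+\zeta/4}$.

A neuron therefore fails to have a neighbour in a given tile within distance $R'$ with probability at most $\exp(-bk^{\zeta/4})$. The same bound applies to two neurons within distance $R'$ having no common neighbour in the tile of the first. By a union bound, w.h.p. no such failure occurs.

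Cut the segment from $\mathbf x_i$ to $\mathbf x_j$ into $\lceil(1+\zeta)r_{ij}/R\rceil$ equal pieces. Hop from $i$ through the tiles of the interior division points, and reach $j$ with two final hops. This proves the first claim.

For the second claim, condition on $\mathbf x_i,\mathbf x_j$ and put $s=r_{ij}/R$. The lengths $r_1,\dots,r_d$ of the steps of a path from $i$ to $j$ satisfy

$$
\prod_{l=1}^d e^{-r_l/l_c}\le k^{-(1-\zeta/2)s}\prod_{l=1}^{d-1}e^{-\zeta r_l/(2l_c)} .
$$

Integrating over the intermediate nodes bounds the expected number of $d$-step paths by $(4k/\zeta^2)^{d-1}k^{-(1-\zeta/2)s}$. For large $k$ we have $4/\zeta^2\le k^{\zeta/2}$. Summing over $d-1<(1-\zeta)s-\zeta$ then gives at most $2k^{-\zeta}$. ∎

From now on, lengths are measured in units of $R$. The density of neurons is $n=k^{1+o(1)}$, and $\Gamma=\sigma n/(Ck)$. Chernoff's bound gives $K=(1+o(1))k$ w.h.p. For $D=1$, "shortcut" will instead mean a link longer than $\frac12\ln k$, which obeys the same probability bound.

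Call a neuron *regular* if its noise is $\delta$-small up to $t_*$ and it belongs to at most $Nk^{-\zeta/3}$ shortcuts. We switch off the noise after $t_*$. This is harmless, since all the spike times that we bound from above are smaller than $t_*$.

Let $u^*_{ij}=u_{ij}$ if $j$ is regular and the pair is not a shortcut, and $u^*_{ij}=0$ otherwise. Extend the formulas for $J$ to $r>-1$, and define

$$
J^\pm(r)=(1\pm\zeta)\,J\big((1\mp\zeta)r\mp3\zeta\big).
$$

For $D=1$ we set $J^-=0$ beyond $r=1/\zeta$. Divide the square into equal square *cells* with side between $\zeta/2$ and $\zeta$, and denote their area by $h$.

**Lemma 3.** *For any fixed $\beta>0$, the following hold w.h.p.*

*(a) Each cell contains $(1+o(1))nh$ neurons. The total number of irregular neurons is $o(n/(1+\Gamma))$. For regular $i$, $\sum_j(u_{ij}-u^*_{ij})=o(1)$.*

*(b) For regular $i$ and every cell $X$,*

$$
\Gamma\int_XJ^-(|\mathbf x-\mathbf x_i|)\,d^2\mathbf x\le\sum_{j\in X}u^*_{ij}\le\Gamma\int_XJ^+(|\mathbf x-\mathbf x_i|)\,d^2\mathbf x .
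$$

*If $D\ge2$, every pair also satisfies $u_{ij}\ge\Gamma J^-(r_{ij})/n$ and $u^*_{ij}\le\Gamma J^+(r_{ij})/n$.*

*(c) Let $U$ contain at least a fraction $\beta$ of the neurons of a cell, and let $X'$ be an adjacent cell. Then $\sum_{j\in U}u_{ij}\ge b\Gamma$ for all $i\in X'$ if $D\ge2$, and for all but $p_0nh/10$ of them if $D=1$.*

*Proof.* (a) The cell counts follow from Chernoff's bound. A noise path fails to be $\delta$-small with probability at most $Bt_*e^{-b\delta^2/Q^2}$. By (3), this is smaller than any negative power of $(1+\sigma)t_*$, whereas $(1+\Gamma)N/n$ is bounded by a fixed power of that quantity.

By Lemma 2 and Markov's inequality, w.h.p. at most $Nk^{-\zeta/3}$ neurons have too many shortcuts. Finally, $Nk^{-\zeta/3}=o(n/(1+\Gamma))$ and $u_{ij}\le2\Gamma/n$.

(b) For $D\ge2$ this follows from Lemma 2 and the monotonicity of $J$, since only $o(n)$ neurons are discarded from each cell.

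For $D=1$, a cell within distance $\frac12\ln k$ of $i$ contains on average at least $bk^{1/2}$ neighbours of $i$. Chernoff's bound then applies uniformly over neurons and cells. The lower bound involves only cells at bounded distance, where discarding $o(n)$ neurons is negligible.

(c) For $D\ge2$ this follows from (b). For $D=1$, take $U'\subset X'$ with $|U'|\ge p_0nh/10$. The probability of fewer than $p_0|U||U'|/4$ links between $U$ and $U'$ is at most $e^{-bn^2}$. There are at most $e^{Bn}$ choices of the cells and of the two sets, so w.h.p. this never happens. Apply this to the set of neurons of $X'$ with fewer than $p_0|U|/4$ neighbours in $U$. ∎

All remaining arguments are deterministic on this event. The exceptional set in the theorems is the set of irregular neurons.

## Appendix C: Proofs of Theorems 1 and 2

Put $\epsilon_1=\epsilon/20$. Choose $\delta\le\epsilon_1\Lambda$ and $\eta\le1/4$ as in Lemma 1, with $e^{2\eta}\le1+\epsilon_1$. In this appendix, $o(1)$ denotes a quantity that becomes arbitrarily small when first $\Gamma_0$ and then $k$ are taken large. Define

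$$
\kappa=\frac{1+\epsilon}{c},\qquad a=\frac{\eta}{6\kappa},\qquad \ell=\frac{\Gamma}{\ln\Gamma},\qquad \ell'=\frac{\ell}{\ln\Gamma},
$$

so that $1\ll\ell'\ll\ell\ll a$.

In all cases of Theorem 1, $2\int_0^rs^2J(s)\,ds=(1+o(1))m$ for $\ell'\le r\le c$. Also $\Gamma\int_a^\infty sJ(s)\,ds=o(1)$. For finite moment this is because $a\ge b\Gamma$, and for $D=\infty$, $\alpha=3$ it is because $a\ge b\Gamma\ln\Gamma$.

Replacing $J$ by $J^\pm$, or moving points within their cells, changes these moments by a relative amount $O(\zeta)$. For small $\zeta$, Lemma 3 therefore gives the following bounds for regular $i$, unit vectors $\mathbf e$ and $\ell'\le r\le c$:

$$
\sum_j(u_{ij}-u^*_{ij})+\sum_{r_{ij}>a}u^*_{ij}\le\delta,\tag{C1}
$$

$$
(1-\epsilon_1)\Gamma m\le\sum_{r_{ij}\le r}u^*_{ij}\,[\mathbf e\cdot(\mathbf x_j-\mathbf x_i)]_+\le(1+\epsilon_1)\Gamma m,\tag{C2}
$$

$$
\sum_{r_{ij}\le c}u^*_{ij}r_{ij}\le4\Gamma m,\qquad \sum_{\ell<r_{ij}\le c}u^*_{ij}r_{ij}=o(\Gamma m).\tag{C3}
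$$

The lower bound in (C2) requires the disc of radius $r$ around $\mathbf x_i$ to lie in the square.

**Step 1: no regular neuron fires early.** Let $c_+=c/(1-\epsilon)$, and let $\mathbf e_1$ point to the right. Suppose some regular neuron has $T_i<z_i/c_+$, and take the earliest one. Each regular $j$ that fired before it satisfies

$$
T_i-T_j<\mathbf e_1\cdot(\mathbf x_i-\mathbf x_j)/c_+ .
$$

Before $T_i-\eta$, only regular neurons farther than $c_+\eta>a$ have fired, so $\gamma_i\le\delta$ by (C1). During the last interval of length $\eta$, (C1) and (C2) give

$$
\int\gamma_i\,dt\le\delta\eta+(1+\epsilon_1)\Gamma m/c_+\le(1-\epsilon_1)\Lambda .
$$

This contradicts Lemma 1(i), and proves the first inequality in (7).

**Step 2: a region that is still at rest.** Fix a regular neuron $p$. Let $i$ minimize $T_j+\kappa r_{jp}$ over regular $j$. This is the inf-convolution device from the theory of viscosity solutions [17]. We will show that

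$$
T_p\le T_i+\kappa r_{ip}+\epsilon .\tag{C4}
$$

Minimality and the triangle inequality give

$$
T_j\ge T_i-\kappa r_{ij}\quad\text{for all regular } j.\tag{C5}
$$

Put $t_0=T_i-\eta/2$, and let $\mathcal B$ be the set of regular neurons within $2a$ of $\mathbf x_i$. By (C5), no regular neuron within $3a$ of $\mathbf x_i$ fires before $t_0$. By (C1), every member of $\mathcal B$ therefore has input at most $\delta$ before $t_0$.

A member of $\mathcal B$ that has fired has $y\ge e^{-2\eta}$ until $t_0+\eta$. Lemma 1(ii) now gives, for $j\in\mathcal B$ and $T_i\le t\le T_i+\eta/2$,

$$
\sum_{l\in\mathcal B}u_{jl}\,(t-T_l)_+\ge(1+\epsilon_1)^2\Lambda\quad\Longrightarrow\quad T_j\le t.\tag{C6}
$$

This rule is monotone in the spike times, although the dynamics is not.

**Step 3: a seed.** We claim that, in some cell within distance $\ell$ of $\mathbf x_i$, a fraction $\beta$ of the regular neurons has fired by time $T_i$. Here $\beta>0$ is a small constant. The claim is clear if $i$ was stimulated.

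Otherwise, Lemma 1(i) gives $\int_{t_0}^{T_i}\gamma_i\,dt>(1-\epsilon_1)\Lambda$. With (C1) and (C5), this implies

$$
\sum_{r_{ij}\le3a,\ T_j\le T_i}u^*_{ij}r_{ij}\ge\frac{\Lambda}{2\kappa}\ge\frac{\Gamma m}{3}.
$$

Distances beyond $\ell$ contribute $o(\Gamma m)$ by (C3). Suppose the claim fails. For $D\ge2$, the nearer cells then contribute at most $B\beta\Gamma m$, by the pointwise bound in Lemma 3(b). For $D=1$, they contribute at most

$$
\Gamma\int(1+|\mathbf v|)\min\{3\beta,J^+(|\mathbf v|)\}\,d^2\mathbf v .
$$

Both quantities are below $\Gamma m/4$ for small $\beta$, which is a contradiction.

**Step 4: coarse growth.** By Lemma 3(c) and (C6), the seed makes the regular neurons of an adjacent cell $X'$ fire within a time $B/\Gamma$. For $D=1$ there may be $p_0nh/10$ exceptions. Their total weight on any neuron is at most $p_0h\Gamma/5$, whereas by Lemma 3(b) the whole of $X'$ gives weight at least $p_0h\Gamma/2$ to each regular neuron in $X'$. The exceptions therefore fire within a further time $B/\Gamma$.

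Likewise, once all regular neurons of a cell have fired, those of the adjacent cells follow within $B/\Gamma$. Activity thus fills a radius $10\ell$ around any such cell in a time $B\ell/\Gamma=o(1)$. We use this only inside $\mathcal B$ and within the time window of (C6).

In particular, all regular neurons within $8\ell$ of $\mathbf x_i$ have fired by a time $t_1=T_i+o(1)$. If $L<5\ell$, this already proves (C4).

**Step 5: growth at the sharp speed.** Suppose $L\ge5\ell$. Let $\mathbf w$ be the point of the segment from $\mathbf x_i$ to $\mathbf x_p$ at distance $a'=\min(a,r_{ip})$ from $\mathbf x_i$. Project $\mathbf x_i$ and $\mathbf w$ onto the inner square at distance $2\ell$ from the boundary, obtaining $\mathbf w_0$ and $\mathbf w_1$. Each point moves by less than $3\ell$, and $|\mathbf w_1-\mathbf w_0|\le a'$.

Put $c_-=c/(1+\epsilon/2)$. Consider a disc of radius $\ell$ whose centre stays at $\mathbf w_0$ from $t_1$ to $t_1+\ell/c_-$, and then moves straight to $\mathbf w_1$ at speed $c_-$. Let $\tau_j\ge t_1$ be the first time at which the disc covers neuron $j$. We prove $T_j\le\tau_j$ for the regular neurons that it covers, by induction on $\tau_j$.

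The case $\tau_j=t_1$ follows from Step 4. Otherwise $j$ lies on the rim at time $\tau_j$. Let $\mathbf e$ be the inward normal there, and let $\Delta_l$ be $\ell$ minus the distance from neuron $l$ to the centre at that time.

A neuron with $\Delta_l>0$ was already covered at time $\tau_j-\Delta_l/c_-$. If it is regular, it had fired by then, by induction. For $r_{jl}\le\ell'$ we have

$$
\Delta_l\ge\mathbf e\cdot(\mathbf x_l-\mathbf x_j)-\frac{r_{jl}^2}{2\ell}\ge\mathbf e\cdot(\mathbf x_l-\mathbf x_j)-\frac{r_{jl}}{2\ln\Gamma}.
$$

Hence (C2) and (C3) give

$$
\sum_{l\in\mathcal B}u_{jl}(\tau_j-T_l)_+\ge(1-2\epsilon_1)\frac{\Gamma m}{c_-}\ge(1+\epsilon_1)^2\Lambda .
$$

Since $\tau_j\le T_i+\eta/6+o(1)$, rule (C6) applies and closes the induction.

We now apply Step 4 from the cell containing $\mathbf w_1$. It follows that every regular neuron within unit distance of $\mathbf w$ fires by time $T_i+a'/c_-+o(1)$.

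**Step 6: conclusion.** Suppose $r_{ip}>a$. A regular neuron $j$ within unit distance of $\mathbf w$ then satisfies

$$
T_j+\kappa r_{jp}\le T_i+\kappa r_{ip}-a(\kappa-1/c_-)+o(1).
$$

The quantity $a(\kappa-1/c_-)=\eta\epsilon/[12(1+\epsilon)]$ is a positive constant, so this contradicts the choice of $i$. Thus $r_{ip}\le a$ and $\mathbf w=\mathbf x_p$, and Step 5 gives (C4).

By the choice of $i$, (C4) says that $T_p\le T_j+\kappa r_{jp}+\epsilon$ for all regular $j$ and $p$. This is the last inequality in (7). Taking for $j$ a stimulated regular neuron with $r_{jp}\le z_p+1$ gives the upper bound on $T_p$. Theorem 1 is proved. ∎

For Theorem 2, note that $\Gamma\int J(|\mathbf v|)\,d^2\mathbf v=\sigma\mathcal W/C$. For small $\zeta$, Lemma 3 gives $\gamma_i\le2\sigma\mathcal W/C+o(1)$ at all times for regular $i$. If $\sigma\mathcal W\le C\delta/3$, Lemma 1(i) shows that no regular neuron outside the strip fires, which proves (a). Part (b) follows from Theorem 1 or Theorem 3(b). ∎

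## Appendix D: Proof of Theorem 3

Take $\epsilon_1=1/2$, $\zeta=1/20$, $\eta\le1/4$ and $\delta\le\Lambda/2$. By Lemma 3(b),

$$
u_{ij}\ge b\,\frac{\Gamma}{n}(1+r_{ij})^{-\alpha},\qquad u^*_{ij}\le B\,\frac{\Gamma}{n}(1+r_{ij})^{-\alpha}.
$$

**Doubling rule.** Let $1\le r\le2L$. Suppose that all regular neurons within distance $r$ of some point of the square have fired by time $t$. Suppose also that, in each cell contained in that disc, at least half of them first fired after $t-3$. Every neuron within $2r$ of the point then has $\gamma\ge b\Gamma r^{2-\alpha}$ during $[t,t+1]$. By Lemma 1(iii), the regular ones fire by time $t+Br^{\alpha-2}/\Gamma$, provided this delay is at most $\eta$.

**Part (a).** Start from a unit disc centred on the left edge, and apply the rule with $r=1,2,4,\dots$. For $\alpha\le2$ the delays add up to at most $B\ln L/\Gamma=o(1)$. All these spikes are therefore recent enough for the rule to apply, and (a) follows.

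**Part (b), lower bound.** Repeat Step 1 with $c_+=Ac_*$. Neurons beyond distance $c_+\eta$ give an input of at most $B(A\eta)^{2-\alpha}+o(1)$. The nearer ones contribute to $\int\gamma_i\,dt$ at most

$$
B\Gamma(c_+\eta)^{3-\alpha}/c_+=BA^{2-\alpha}\eta^{3-\alpha}.
$$

Both are small for large $A$, so Lemma 1(i) gives the same contradiction.

**Part (b), upper bound.** Neurons ahead of the front may now be far from rest, so we modify the minimization. Put $\kappa=A/c_*$, and let $P\in(0,1]$ be a constant chosen below. The constants $b$ and $B$ will not depend on $A$ or $P$.

Let $f_X(t)$ be the fraction of the regular neurons of cell $X$ that have fired by time $t$. Distances to cells are measured from their centres. Fix a regular neuron $p$, and minimize

$$
t+\kappa|X-\mathbf x_p|-P\ln f_X(t)
$$

over all $(X,t)$ with $f_X(t)>0$. The minimum $E$ is attained at a pair $(X,\hat t)$, where $\hat t$ is the first spike time of some regular $i\in X$. With $\hat f=f_X(\hat t)$, minimality gives

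$$
f_{X'}(t)\le\hat f\,\exp\!\big[(t-\hat t+\kappa|X-X'|)/P\big]\quad\text{for all }X',t.\tag{D1}
$$

*We first show that $\Gamma\hat f>\theta$ for any prescribed constant $\theta$, provided $P$ is small and $\Gamma$ is large.* If $i$ was stimulated, apply (D1) to a nearby cell inside the strip. This gives $\hat f\ge e^{-\kappa/P}\ge1/2$.

Otherwise we bound the input of $i$. Choose a constant $A_1$ such that the cells beyond distance $A_1c_*$ contribute at most $\delta/4$. For the nearer cells we use (D1) and

$$
\sum_{|X-X'|\le A_1c_*}(1+|X-X'|)^{-\alpha}\,e^{\kappa|X-X'|/P}\le B .
$$

This holds for large $\Gamma$. Indeed, the exponential is at most $2$ up to distance $\sqrt{c_*}$, and the remaining terms add up to $O(e^{AA_1/P}c_*^{1-\alpha/2})\to0$. Therefore

$$
\gamma_i(t)\le\delta/2+B\,\Gamma\hat f\,e^{(t-\hat t)/P}.
$$

Suppose $\Gamma\hat f\le\theta$. If $P$ is small in terms of $\theta$, then $\gamma_i\le\delta$ before $\hat t-\eta$, and $\int_{\hat t-\eta}^{\hat t}\gamma_i\,dt\le\Lambda/2$. By Lemma 1(i), neuron $i$ could not fire at $\hat t$. This proves the claim.

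*We next show that this seed ignites its surroundings.* By (D1), $f_X(\hat t-1)\le\hat f/e$. At least a fraction $\hat f/2$ of the regular neurons of $X$ thus first fired in $(\hat t-1,\hat t]$. Every neuron within unit distance of $X$ then receives $\gamma\ge b\theta$ during $[\hat t,\hat t+\eta]$. We take $\theta=\Lambda_1/(b\eta)$, so that by Lemma 1(iii) the regular ones fire by $\hat t+\eta$.

Put $a=1/\kappa$. Again by (D1), every cell within distance $a$ of $X$ has $f_{X'}(\hat t-2)\le1/e$. The doubling rule therefore applies for $r=1,2,4,\dots\le a$. Its delays add up to at most

$$
Ba^{\alpha-2}/\Gamma=BA^{2-\alpha},
$$

which is below $\eta$ for large $A$. All regular neurons within distance $a$ of $X$ have thus fired by $\hat t+1/2$.

Suppose $|X-\mathbf x_p|>a$. Take the cell containing the point at distance $a-1$ from $X$ in the direction of $\mathbf x_p$. At time $\hat t+1/2$ it gives the minimized expression a value of at most $E-1/2+2\kappa<E$, which is impossible.

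Hence $|X-\mathbf x_p|\le a$ and $T_p\le\hat t+1/2\le E+1/2$. A cell inside the strip at $t=0$ shows that $E\le\kappa(z_p+1)$. This gives the upper bound in (10). The constants were chosen in the order $\theta$, $P$, $A$, $\Gamma_0$. ∎

## Appendix E: Proof of Theorem 4

Since $\Gamma\to\infty$, Theorem 1 holds with $\epsilon\to0$ sufficiently slowly. Then $T_i=z_i/c+o(L/c)$ uniformly over regular neurons. Two of them can have $s_{ij}>0$ only if $|z_i-z_j|=o(L)$, so $S\to0$.

Now measure lengths in units of $c$ times one millisecond, so that the side $L$ diverges and $\rho=\omega\tau$. Define

$$
\widehat T(\mathbf x)=\min_{j\ \rm regular}\big[T_j+(1+\epsilon)|\mathbf x-\mathbf x_j|\big].
$$

This function satisfies $|\nabla\widehat T|\le1+\epsilon$ almost everywhere. By (7), $|\widehat T(\mathbf x_j)-T_j|\le\epsilon$ for regular $j$.

On the left edge $\widehat T=o(1)$, and on the right edge $\widehat T\ge(1-o(1))L$. The spatial mean of $\partial_1\widehat T$ is therefore at least $1-o(1)$. It follows that

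$$
\big\langle|\nabla\widehat T-\mathbf e_1|^2\big\rangle\le(1+\epsilon)^2-2\langle\partial_1\widehat T\rangle+1=o(1).
$$

Integrating along segments, the mean of $|\widehat T(\mathbf x+\mathbf v)-\widehat T(\mathbf x)-v_1|$ over $\mathbf x$ and over $|\mathbf v|<\rho$ tends to zero.

The cells now have vanishing size and asymptotically equal numbers of regular neurons. Pairs that involve irregular neurons, or that lie near the boundary, form a vanishing fraction. The average of (4) over $r_{ij}<\rho$ thus converges to the average of $(1-|v_1|/\tau)_+$ over $|\mathbf v|<\omega\tau$, which is (11). The value for $\omega\le1$ follows from $\int_{|\mathbf v|\le1}|v_1|\,d^2\mathbf v=4/3$. ∎

## References

[1] A. Arenas, A. Díaz-Guilera, J. Kurths, Y. Moreno and C. Zhou, Phys. Rep. **469**, 93 (2008).

[2] P. Jiruska *et al.*, J. Physiol. **591**, 787 (2013).

[3] I. Leyva *et al.*, Phys. Rev. E **84**, 065101(R) (2011).

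[4] E. Estrada, L. V. Gambuzza and M. Frasca, arXiv:1704.01349.

[5] E. Estrada, E. Hameed, M. Langer and A. Puchalska, arXiv:1802.00719.

[6] A. Tlaie, I. Leyva and I. Sendiña-Nadal, *High-order couplings in geometric complex networks of neurons*, arXiv:1907.06765.

[7] B. Ermentrout, J. Comput. Neurosci. **5**, 191 (1998).

[8] P. C. Bressloff, Phys. Rev. Lett. **82**, 2979 (1999); J. Math. Biol. **40**, 169 (2000).

[9] J. Nissel, R. Erazo-Toscano, R. Bhattarai, M. Osan, M. Chauhan and R. Osan, arXiv:2609.33006.

[10] C. Masoller, J. Soriano and B. R. R. Boaretto, arXiv:2612.20865.

[11] J. Calder and M. Ettehad, arXiv:2202.08789.

[12] C. Morris and H. Lecar, Biophys. J. **35**, 193 (1981).

[13] S. Chatterjee and P. S. Dey, Commun. Pure Appl. Math. **69**, 203 (2016).

[14] J. Díaz, D. Mitsche, G. Perarnau and X. Pérez-Giménez, arXiv:1404.4757.

[15] L. Lüchtrath, arXiv:2412.12796.

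[16] A. P. Kartun-Giles and S. Kim, arXiv:1704.06400.

[17] M. G. Crandall, H. Ishii and P.-L. Lions, Bull. Am. Math. Soc. **27**, 1 (1992).
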